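\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cJ}{\mathcal J}
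\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Locally Homogeneous $\partial\bar\partial$-Manifolds Are Balanced}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici conjectured that every compact $\partial\bar\partial$-manifold carries a balanced metric. We prove this for all locally homogeneous manifolds $\Gamma\backslash G/H$ with compact isotropy, with no restriction on the Lie group $G$ or on the canonical bundle. It suffices that Bott-Chern cohomology inject into Aeppli cohomology in bidegree $(1,\,1)$. For the same class of manifolds, we deduce that a page-$r$-$\partial\bar\partial$-manifold is balanced if and only if it is strongly Gauduchon, and we extend to every dimension the K\"ahler criterion of Ren and Tang for pluriclosed threefolds. The proof attaches to a semi-positive pluriclosed form a variation of Hodge structure of weight two along a foliation contained in its kernel. Kempf's instability theory is then used to control this variation in the transverse directions.}

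\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n\geq 2$.

\vspace{1ex}

(I)\, A Hermitian metric $\omega$ on $X$ is {\bf balanced} if $d\omega^{n-1}=0$. It is {\bf superstrong Gauduchon} if $\partial\omega^{n-1}$ is $\partial\bar\partial$-exact, and {\bf strongly Gauduchon (sG)} if $\partial\omega^{n-1}$ is $\bar\partial$-exact (see [PU18]). On a $\partial\bar\partial$-manifold, every Gauduchon metric has the last two properties. Whether the $\partial\bar\partial$-property also produces a metric with the first one is a central question on the relation between the cohomological and the metric sides of non-K\"ahler geometry.

\begin{Conj}[{[Pop15]; see also [CRS16]}]\label{Conj:P} Every compact $\partial\bar\partial$-manifold carries a balanced metric.
\end{Conj}

By [Mic82], $X$ is non-balanced exactly when it carries a non-zero positive current of the form $T=(d\theta)^{1,\,1}$. The $\partial\bar\partial$-property rules out such a current if it is $d$-closed. The difficulty is that $T$ is only known to be {\it pluriclosed}: $\partial\bar\partial T=0$.

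\vspace{1ex}

(II)\, Much has been learnt recently about {\it positive definite} pluriclosed forms, that is, SKT metrics. Ren and Tang [RT26] proved that an SKT threefold is K\"ahler if and only if $h^{0,\,1}_A=h^{0,\,1}_{BC}$. The Fino-Vezzoni conjecture, which says that a manifold that is both SKT and balanced is K\"ahler, was proved in every dimension by Chen and Zheng [CZ26a] and by Conti and Marigliano [CM26]. The Streets-Tian conjecture was proved in [CZ26b]. These works start from an SKT metric. They do not apply to the current $T$ above, which cannot be a metric, since a compact manifold has no exact symplectic form.

\vspace{1ex}

(III)\, We call $X$ {\bf locally homogeneous} if it has a Hermitian metric whose lift to the universal cover has a transitive group $G$ of holomorphic isometries. Thus $X=\Gamma\backslash G/H$, with $H$ compact and $\Gamma$ discrete. Neither $G$ nor $H$ is assumed connected. A form on $X$ is {\bf invariant} if its lift is $G$-invariant. This class contains the compact quotients of Lie groups with a left-invariant complex structure, the quotients of these by free actions of finite groups of affine automorphisms, the compact quotients of period domains, and Kuga fibre varieties.

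The Fino-Vezzoni and Streets-Tian conjectures had first been proved for such quotients by Kwong (see [CZ26a, \S 1]) and by Cao and Chen [CC26], respectively. Balanced metrics are known to exist on particular families, such as complex parallelisable manifolds [AG86] and certain quotients of real semisimple groups [GP23].

\subsection{The main result}

We do not settle Conjecture \ref{Conj:P} in general. We settle it for the whole of the above class.

\begin{The}\label{The:main} Every compact locally homogeneous $\partial\bar\partial$-manifold is {\bf balanced}.
\end{The}

This is a consequence of the following statement, whose only cohomological hypothesis is the Hodge decomposition in degree $1$.

\begin{The}\label{The:criterion} Let $X$ be locally homogeneous with $b_1=2h^{1,\,0}_{BC}$. The following properties are equivalent:
\begin{enumerate}
\item[(A)] $X$ carries an invariant balanced metric.
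\item[(B)] $X$ carries a balanced metric.
\item[(C)] $X$ carries a superstrong Gauduchon metric.
\item[(D)] There is no invariant real $1$-form $\theta$ such that $(d\theta)^{1,\,1}$ is non-zero, semi-positive and {\bf $d$-closed}.
\end{enumerate}
When they hold, every invariant semi-positive pluriclosed $(1,\,1)$-form $T$ can be written $T=\alpha+(d\theta)^{1,\,1}$ with $\alpha$ and $\theta$ invariant, $\alpha\geq 0$ and $d\alpha=0$.
\end{The}

\subsection{Further applications}

Popovici, Stelzig and Ugarte showed that page-$(r-1)$-$\partial\bar\partial$-manifolds carry $E_r$-sG metrics [PSU20, Proposition 5.2]. Combining their characterisation of these manifolds with Theorem \ref{The:criterion}, we get part (ii) below.

\begin{Cor}\label{Cor:applications} Let $X$ be a compact locally homogeneous complex manifold.

(i)\, If the natural map $H^{1,\,1}_{BC}(X)\to H^{1,\,1}_A(X)$ is injective, then $X$ is balanced. Moreover, for every invariant metric $\omega$, the Aeppli class of $\omega^{n-1}$ contains the $(n-1)$-st power of a balanced metric.

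(ii)\, If $X$ is a {\bf page-$r$-$\partial\bar\partial$-manifold} for some $r$, then $X$ is balanced if and only if it is strongly Gauduchon.

(iii)\, If $X$ carries an SKT metric, then $X$ is {\bf K\"ahler} if and only if $h^{0,\,1}_A=h^{0,\,1}_{BC}$.
\end{Cor}

\subsection{The method}

Let $T\geq 0$ be an invariant pluriclosed form. We enlarge $T$ until it becomes an SKT metric on a homogeneous quotient (Theorem \ref{The:descent}) and then argue by induction on the dimension.

The kernel of $T$ contains a canonical foliation with complex leaves. Along these leaves, the equation $\partial\bar\partial T=0$ produces a polarised variation of Hodge structure (\S\ref{section:Hodge}). We would like to add its curvature, which is semi-positive on the leaves, to $T$. This can fail because of mixed terms. For instance, on the domain $\{h:=\operatorname{Im}z-\operatorname{Re}(v\bar w)>0\}\subset\C^3$, the form $T=h\,i\,dw\wedge d\bar w$ is pluriclosed and $-i\partial\bar\partial\log h$ is semi-positive on the leaves $\{w=\mbox{const}\}$, but $T-\varepsilon\, i\partial\bar\partial\log h$ is indefinite for every $\varepsilon>0$. The main work is to show that such terms do not occur when $b_1=2h^{1,\,0}_{BC}$. We derive a trace inequality from geometric invariant theory (\S\ref{section:Kempf}) and play it against a dimension count (\S\ref{section:jets}).

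Several of the tools are borrowed. The use of $TX\oplus T^\star X$, twisted by the torsion $3$-form, comes from generalised geometry [Gua14]. The gradings in \S\ref{section:horizontal} adapt the principal idempotents of Gindikin, Piatetski-Shapiro and Vinberg [GPV67] and the $SL_2$-orbits of Schmid [Sch73]. The maximisation of a determinant in Lemma \ref{Lem:det} is the device used by Kwong and by Chen and Zheng for invariant and parallel tensors (see [CZ26a, \S 1]).

\section{Homogeneous data and the descent theorem}\label{section:data}

The induction passes through homogeneous spaces that need not have compact quotients, so we work with Lie algebras.

\begin{Def} A {\bf homogeneous datum} $(\fg,\,\fh,\,H,\,J)$ consists of a finite-dimensional real Lie algebra $\fg$, a subalgebra $\fh$, a compact group $H\subset\operatorname{Aut}(\fg)$ preserving $\fh$ and containing $\exp(\ad\fh)$, and an $H$-invariant complex structure $J$ on $\fg/\fh$ such that the preimage in $\fg_\C$ of $(\fg/\fh)^{0,\,1}$ is a subalgebra.

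The datum is {\bf pure} if $a\circ J$ is closed for every closed invariant $1$-form $a$.
\end{Def}

Here, the invariant forms are the $H$-invariant elements of $\Lambda^\bullet(\fg/\fh)^\star$, with the Chevalley-Eilenberg differential. They are differential forms on the germ of complex manifold defined by the datum. For $x\in\fg$, we write $Jx$ for any lift of $J(x+\fh)$. A form $(d\theta)^{1,\,1}$, with $\theta$ an invariant real $1$-form, is called {\bf Aeppli-trivial}.

Let $T\geq 0$ be an invariant $(1,\,1)$-form and let $\fk\supset\fh$ be its kernel in $\fg$. We say that $T$ {\bf descends} if $\fk$ is a subalgebra whose action on $\fg/\fk$ preserves $T$ and $J$.

In this case, $T$ is a metric on a {\it quotient datum}. To define it, divide $\fg$ and $\fk$ by the largest ideal of $\fg$ contained in $\fk$. We will use the standard fact that
\begin{equation}\label{eqn:so}\mbox{a trilinear form symmetric in its first two and skew in its last two arguments is zero.}\end{equation}
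Applied to $T([[x,\,u],\,v],\,Jw)$, it shows that the elements $x\in\fk$ acting trivially on $\fg/\fk$ form an ideal of $\fg$. So $\fk$ now embeds in $\mathfrak{so}(\fg/\fk)$, and the Killing form of $\fg$ is negative definite on $\fk$. Hence the group generated by $H$ and $\exp(\ad\fk)$ preserves an inner product on $\fg$, and its closure is the required compact group. The invariant forms of the quotient datum are invariant forms of the original one. In particular, purity passes to the quotient.

\begin{The}\label{The:descent} Let $T\geq 0$ be an invariant pluriclosed $(1,\,1)$-form on a pure homogeneous datum. If $T$ does not descend, there is a closed invariant real $2$-form $\gamma$ such that $T+\gamma^{1,\,1}$ is semi-positive and has larger rank than $T$.
\end{The}

The proof occupies \S\S\ref{section:horizontal}--\ref{section:jets}. We will use twice the elementary inequality
\begin{equation}\label{eqn:Pf}\Omega^m\geq(\Omega^{1,\,1})^m,\end{equation}
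valid for every real $2$-form $\Omega$ on $\C^m$ with $\Omega^{1,\,1}>0$.

\section{Horizontal Lie algebras}\label{section:horizontal}

Let $W$ be a real vector space with a symmetric bilinear form $\la\cdot,\,\cdot\ra$ of signature $(2m,\,2m)$. Let $\ell\subset W_\C$ be an isotropic subspace of dimension $m$ on which $\la a,\,\bar a\ra$ is positive definite. This is a polarised Hodge structure of weight two. Let $W^+$ be the real part of $\ell\oplus\bar\ell$ and let $W^-$ be its orthogonal complement. Changing the sign of $\la\cdot,\,\cdot\ra$ on $W^-$ gives a Euclidean metric. For $y\in\mathfrak{so}(W)$, we write $y=\kappa(y)+\pi(y)$ for the decomposition into skew and symmetric parts for this metric. Let $\zeta\in\mathfrak{so}(W)$ act by $-i$ on $\ell$, by $i$ on $\bar\ell$ and by $0$ on $W^-$, and put $\lambda(y):=-\tr(\zeta y)$.

\begin{Def} A real subalgebra $\fa\subset\mathfrak{so}(W)$ is {\bf horizontal} if $\la\fa\ell,\,\ell\ra=0$ and the image of $\fa$ in $\operatorname{Hom}(\ell,\,W_\C/\ell)$ is a complex subspace.
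\end{Def}

Fix such an $\fa$. Let $\fb\subset\fa_\C$ be the stabiliser of $\ell$ and let $\fm:=\fa\cap\fb=\fa\cap\ker\pi$. Then $\fa_\C=\fa+\fb$. For $y\in\fa$, we denote by $Jy$ any element of $\fa$ such that $Jy-iy\in\fb$. It is unique modulo $\fm$. The condition $\la y\ell,\,\ell\ra=0$ says that $\kappa(y)$ commutes with $\zeta$, so $y$ has components only in the eigenspaces $0,\pm i$ of $\ad\zeta$. We have $\pi(Jy)=[\zeta,\,\pi(y)]$, hence
\begin{equation}\label{eqn:lambda}\lambda([Jy,\,y'])=\tr\big(\pi(y)\pi(y')\big) \qquad\mbox{and}\qquad \lambda([\fm,\,\fa])=0.\end{equation}
Since $\fb$ is a subalgebra,
\begin{equation}\label{eqn:integrable}[Jy,\,Jy']\equiv[y,\,y']+J\big([Jy,\,y']+[y,\,Jy']\big) \mod\fm.\end{equation}

\begin{Lem}\label{Lem:psh} If $E\subset W_\C$ is $\fa$-stable, then $\operatorname{Re}\tr_E(J[Jy,\,y])\geq 0$ for every $y\in\fa$.
\end{Lem}

\noindent{\it Proof.} Put $y'=Jy$. Applying $\ad\zeta$ to $\pi([y',\,y])=[\kappa(y'),\,\pi(y)]+[\pi(y'),\,\kappa(y)]$ gives
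$$\pi(J[y',\,y])=[\kappa(y'),\,\pi(y')]+[\kappa(y),\,\pi(y)]=\tfrac12\big([y',\,y'^\star]+[y,\,y^\star]\big).$$
If $p$ is the orthogonal projection onto $E$, then $\tr(p\,[y,\,y^\star])=|py|^2-|pyp|^2\geq 0$, and likewise for $y'$. \hfill$\Box$

\begin{Lem}\label{Lem:solvable} There is a Levi subalgebra of $\fa$ with an Iwasawa decomposition whose compact part lies in $\fm$. If $\fs$ is the sum of its solvable part and $\rad\fa$, then $\fs$ is solvable and horizontal, $\fa=\fm+\fs$, and every ideal $\fj$ of $\fa$ satisfies $\fj=\fj\cap\fm+\fj\cap\fs$.
\end{Lem}

\noindent{\it Proof.} The orbit of $\ell$ under the connected group with Lie algebra $\fa$ is an immersed horizontal complex submanifold of a period domain. Its holomorphic sectional curvature is bounded above by a negative constant [GS69, \S 9], so it is Kobayashi hyperbolic. A homogeneous hyperbolic manifold is a Siegel domain [Nak85], hence it is contractible. The point stabilisers in the identity component of its isometry group are therefore maximal compact subgroups, and every compact connected group of isometries has a fixed point. We apply this to a maximal compact subgroup of a Levi subgroup, and conjugate the fixed point to $\ell$. For the last statement, note that $\fj$ is the sum of $\fj\cap\rad\fa$ and of some simple factors of the Levi subalgebra. \hfill$\Box$

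\subsection{The grading defined by an idempotent}

An {\bf idempotent} of $\fa$ is an element $e\neq 0$ together with a choice of $A=Je$ such that $[A,\,e]=e$. It is nilpotent, so $\pi(e)\neq 0$. We put
$$\ell^\flat:=\exp(-ie)\,\ell,\qquad \fb^\flat:=\exp(-i\ad e)\,\fb,\qquad \fp:=\fa_\C/\fb^\flat\subset\operatorname{Hom}(\ell^\flat,\,W_\C/\ell^\flat).$$
Thus $\fb^\flat$ is the stabiliser of $\ell^\flat$ in $\fa_\C$. It contains $A$, and $\la\fa\ell^\flat,\,\ell^\flat\ra=0$.

\begin{Lem}\label{Lem:sl2} Let $(e,\,A)$ be an idempotent.

(i)\, The elements $\kappa(e),\,\pi(e),\,\pi(A)$ span a copy of $\sll(\R)$ that commutes with $\kappa(A)$ and with $\zeta_0:=\zeta-\kappa(e)$. Hence every $A$-stable subspace $E$ of a tensor power of $W$ is graded by the eigenvalues of $\pi(A)$, which we call {\bf weights} and write as subscripts. If $E$ is real and also $e$-stable, then $\tr_EA\geq 0$, with equality only if $E$ is $\sll$-stable.

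(ii)\, The weights of $W$ lie in $\{0,\pm\frac12,\pm1\}$, and $W_0=eW_{-1}\oplus W^{\rm inv}$ orthogonally, where $W^{\rm inv}$ is the space of $\sll$-invariants. We have
$$\ell^\flat=(W_{-1})_\C\oplus P\oplus\ell',$$
where $\ell'\subset W^{\rm inv}_\C$ and $P$ is the $i$-eigenspace of a complex structure $I$ on $W_{-1/2}$. The form $\la eIp,\,p\ra$ is definite on $W_{-1/2}$, and $eW_{-1}\oplus\operatorname{Re}\ell'$ is a maximal positive definite subspace of $W_0$.

(iii)\, $\fa_j=0$ for $j>1$, and $(\fa_1)_\C\cap\fb^\flat=0$.

(iv)\, If $L=L^\perp\subset W$ is $\fa$-stable, then $W_1\subset L$ and $\tr_LA\leq r$, where $r$ is the rank of $e:\ell^\flat\to W_\C/\ell^\flat$.
\end{Lem}

\noindent{\it Proof.} (i)\, Write $\pi(e)=\Phi+\Phi^\star$ with $[\zeta,\,\Phi]=i\Phi$, so that $\pi(A)=i(\Phi-\Phi^\star)$. Put $h:=-i\kappa(e)$, $k:=\kappa(A)+h$ and $Y:=[\kappa(A),\,h]=\frac12[k,\,k^\star]$. The relation $[A,\,e]=e$ reads
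$$[k,\,\Phi]=\Phi,\qquad Y+2[\Phi,\,\Phi^\star]=h.$$
Since $\tr(Yh)=0$, multiplying the second equation by $Y$ and taking traces gives
$$|Y|^2+|[k^\star,\,\Phi]|^2-|\Phi|^2=0.$$
The inner product of $[k^\star,\,\Phi]$ with $\Phi$ equals $|\Phi|^2$. Hence $Y=0$ and $[k^\star,\,\Phi]=\Phi$. So $[h,\,\Phi]=\Phi$, $2[\Phi,\,\Phi^\star]=h$, and $\kappa(A)$ and $\zeta_0$ commute with $h$ and $\Phi$. Finally, $e^{2j}:E_{-j}\to E_j$ is injective for $j>0$. So $\tr_EA\geq 0$, and in the case of equality all these maps are bijective, which makes $E$ a sum of complete $\sll$-strings.

(ii)\, Write $W=\bigoplus_j S^j\otimes W^{(j)}$, where $S^j$ is the irreducible $\sll$-module of dimension $j+1$. On $S^j$, the eigenvalues of $\kappa(e)$ run from $-ij/2$ to $ij/2$, while $\zeta=\kappa(e)+\zeta_0$ has only the eigenvalues $0,\pm i$. So $j\leq 2$, and $\zeta_0$ vanishes on $W^{(2)}$ and has eigenvalues $\pm i/2$ on $W^{(1)}$. The space $\ell$ is the sum over $j$ of the $(-ij/2)$-eigenline of $\kappa(e)$ in $S^j_\C$ tensored with the $-i(1-j/2)$-eigenspace of $\zeta_0$ in $W^{(j)}_\C$. The map $\exp(-ie)$ sends this line to the line of lowest weight. This gives the shape of $\ell^\flat$. The statements about signs express the positivity of $\la a,\,\bar a\ra$ on the three summands of $\ell$ and the negativity of $\la\cdot,\,\cdot\ra$ on $W^-$.

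(iii)\, For $y\in\fa_\C$, the $2$-form $\la y\,\cdot,\,\cdot\ra$ vanishes on $\ell^\flat$ and on its conjugate. So $yW_{-1}$ is orthogonal to $W_{-1}$, $W_{-1/2}$, $\ell'$ and $\bar\ell'$, which excludes the weights $>1$. If $y$ has weight $1$ and preserves $\ell^\flat$, then $yP=0$ and $yW_{-1}\subset\ell'$. Hence $yW_{-1}=0$. Since $\la y\bar P,\,\bar P\ra=0$, we get $y=0$.

(iv)\, If $v\in L_{-1}$, then $\la ev,\,ev\ra=0$, so $v=0$. Thus $W_1\subset L$, and $\tr_LA\leq\dim W_1+\frac12\dim W_{1/2}=r$. \hfill$\Box$

\begin{Lem}\label{Lem:ideal} Let $\fz$ be a minimal ideal of $\fa$ consisting of nilpotent endomorphisms. Then $\fz$ contains an idempotent $e$ with the following properties.

(i)\, $\fa=\fa_0\oplus\fa_{1/2}\oplus\fa_1$, $\fa_1=\fz$ and $\tr_\fa\ad A=\dim_\C\fp_{>0}$.

(ii)\, The centraliser $\fa'$ of $e$ in $\fa_0$ is horizontal, and $\fa'_\C$ maps onto $\fp_0$.

(iii)\, The algebra $\fa^\natural:=\fa_0\cap\fb^\flat$ acts irreducibly on $\fz_\C$. If $\fa$ is solvable, then $\fz=\R e$.

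(iv)\, A $\fb^\flat$-stable subspace $\fq\subset\fp$ either lies in $\fp_0$ or contains the class of $e$.
\end{Lem}

\noindent{\it Proof.} The ideal $\fz$ is abelian and $\fz\cap\fm=0$. By (\ref{eqn:lambda}), $(z,\,z'):=\lambda([Jz,\,z'])$ is an inner product on $\fz$, and $\lambda|_\fz\neq 0$. Define $e\in\fz$ by $(e,\,\cdot)=\lambda|_\fz$ and let $A=Je$. For $z\in\fz$, (\ref{eqn:integrable}) gives $[Jz,\,A]\equiv Jw$ with $w=[Jz,\,e]-[A,\,z]$. Here $\lambda(w)=(z,\,e)-(e,\,z)=0$. By the Jacobi identity,
$$(z,\,[A,\,e])=(w,\,e)+(e,\,[Jz,\,e])=\lambda(w)+\lambda([Jz,\,e])=(z,\,e).$$
So $e$ is an idempotent.

\vspace{1ex}

(i)\, Since $(\ad e)^2\fa=0$, there is no weight $\leq-1$ in $\fa$. Let $y\in\fa_{-1/2}$ and $z=[e,\,y]$. In $\mathfrak{so}(W)$, we can write $y=(s+\bar s)\otimes q$ and $z=c\,(is-i\bar s)\otimes q$, where $s\in S^1_\C$ is an $i/2$-eigenvector of $\kappa(e)$, $q$ lies in the multiplicity space of $S^1$, and $c\in\R^\star$. By horizontality, $q$ has components only in the eigenspaces $\pm i/2$ of $\zeta_0$. Comparing the components in the $i$-eigenspace of $\ad\zeta$, we get $z\equiv c\,Jy$ modulo $\fm$. On the other hand, $[z,\,y]\in\fz_0$, and $\lambda(\fz_0)=0$ because $\lambda\circ\ad A=\lambda$ on $\fz$. By (\ref{eqn:lambda}), $\pi(y)=0$. As $y$ is nilpotent, $y=0$.

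So $\fa$ has no negative weight. The part of $\fz$ of top weight is then an ideal, whence $\fz\subset\fa_1$.

Now let $u\in\fa_\C$ commute with $e$. Choose $y=y_0+y_{1/2}+y_1\in\fa$ with $u-y\in\fb$. Then
\begin{equation}\label{eqn:graded}u-y+i\,[e,\,y_0]\in\fb^\flat,\end{equation}
and the same holds for each graded component. Take $u=iz$ with $z\in\fa_1$, so that $y=Jz$. By Lemma \ref{Lem:sl2}(iii), we get $y_0\in\fa^\natural$ and
\begin{equation}\label{eqn:unit}[Jz,\,e]=[y_0,\,e]=z.\end{equation}
Hence $\fa_1=\fz$ and $\fa_0=\fa^\natural+\fa'$. Taking $u$ of weight $1/2$ shows that $\fa_{1/2}\to\fp_{1/2}$ is onto. It is injective, since an element of its kernel commutes with $e$, hence lies in $\fm$, and is nilpotent. Thus $\tr_\fa\ad A=\dim\fz+\frac12\dim\fa_{1/2}=\dim_\C\fp_{>0}$.

\vspace{1ex}

(ii)\, The second statement follows from $\fa_0=\fa^\natural+\fa'$. For $u\in\fa'_\C$, (\ref{eqn:graded}) gives $y'\in\fa'$ with $u-y'\in\fb^\flat$. This element commutes with $e$, so it lies in $\fb$. Hence $\fa'$ is horizontal.

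\vspace{1ex}

(iii)\, Suppose first that $\fa$ is solvable and $\dim\fz>1$. Then $\fz\simeq\C$, with $\fa$ acting by complex scalars, and we may take $e=1$. By (\ref{eqn:unit}), $[Jz,\,z]=z^2$. So $\lambda(z^2)>0$ for both $z=1$ and $z=i$, which is absurd.

In general, apply this to the algebra $\fs\supset\fz$ of Lemma \ref{Lem:solvable}. It has an eigenvector in $\fz$, with a real character $\chi$. Every $z\neq 0$ in the $\chi$-eigenspace satisfies $0<(z,\,z)=\chi(Jz)\lambda(z)$, where $Jz$ is chosen in $\fs$. So this eigenspace is a line. Hence only real scalars commute with $\fa$ on $\fz$. Thus $\fz_\C$ is irreducible under $\fa$, and the image of $\fa$ in $\mathfrak{gl}(\fz)$ is the sum of the scalars and of a semisimple algebra. By Lemma \ref{Lem:solvable}, the image of $\fm$ contains a maximal compact subalgebra of it.

The algebra $\fm$ preserves $\lambda$ and $(\cdot,\,\cdot)$, so it fixes $e$. It therefore commutes with $\sll$, and $\fm\subset\fa^\natural\cap\fa'$. Next, horizontality forces every $z\in\fa_1$ to commute with $\zeta_0$. The adjoint $z^\star$ is obtained from $-z$ by conjugating with the half-turn generated by $\zeta$, hence also by conjugating with the half-turn generated by $\kappa(e)$. Since $\fa'$ commutes with $\sll$, it preserves the inner product $\tr(zz'^\star)$ on $\fz$. By maximality, $\fa'$ and $\fm$ have the same image in $\mathfrak{gl}(\fz)$. As $\fa_{>0}$ acts trivially on $\fz$, the algebras $\fa^\natural$ and $\fa$ have the same image.

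\vspace{1ex}

(iv)\, The space $\fq$ is graded, since $A\in\fb^\flat$. If $u\in\fa_{1/2}$ represents a non-zero element of $\fq$, choose $Ju$ in $\fa_{1/2}$. Then $Ju-iu\in\fb^\flat$ and $[Ju-iu,\,u]=[Ju,\,u]\neq 0$ by (\ref{eqn:lambda}). So $\fq\not\subset\fp_0$ implies $\fq_1\neq 0$, and (iii) applies. \hfill$\Box$

\section{The Hodge structure of a semi-positive pluriclosed form}\label{section:Hodge}

Fix a homogeneous datum and an invariant pluriclosed form $T\geq 0$ with kernel $\fk$. Put $N:=\fg/\fk$ and $g:=T(\cdot,\,J\cdot)$, a metric on $N$. The real $3$-form
$$\tau:=dT(J\cdot,\,J\cdot,\,J\cdot)=i(\partial T-\bar\partial T)$$
is closed. For $k,k'\in\fk$, let $\{k,\,k'\}$ be the class of $[k,\,k']$ in $N$. Then
\begin{equation}\label{eqn:tau}\tau(k,\,k',\,\xi)=-g(\{Jk,\,Jk'\},\,\xi),\qquad \xi\in\fg.\end{equation}
For $u,v\in\fk_\C$ of type $(1,\,0)$, the equation $d\tau(u,\,\bar u,\,v,\,\bar v)=0$ thus reads
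\begin{equation}\label{eqn:Levi}g\big(i\{u,\,\bar u\},\,i\{v,\,\bar v\}\big)=|\{u,\,v\}|^2+|\{u,\,\bar v\}|^2.\end{equation}
It follows that the subalgebra $\fc:=\{k\in\fk\,\mid\,[k,\,\fk]\subset\fk\}$ coincides with $\{k\in\fk\,\mid\,\{k,\,Jk\}=0\}$. In particular, it is $J$-stable. It contains $\fh$. We put $M:=\fk/\fc$.

Since $d\tau=0$, the space $\fd:=\fg\oplus\fg^\star$ is a Lie algebra for the bracket
$$[x+\alpha,\,y+\beta]=[x,\,y]+x\cdot\beta-y\cdot\alpha+\tau(x,\,y,\,\cdot),$$
and the form $\la x+\alpha,\,y+\beta\ra=\alpha(y)+\beta(x)$ is $\ad$-invariant. We have $\fk^\perp=\fg\oplus N^\star$. By (\ref{eqn:tau}), $\tau(\fc,\,\fk,\,\cdot)=0$. So $\fc$ is a subalgebra of $\fd$ normalising $\fk$, and it acts on
$$V:=\fk^\perp/\fk=N\oplus N^\star.$$
The subspace $\ell_V:=\{\xi+g\xi\,\mid\,\xi\in N^{0,\,1}\}$ is a Hodge structure as in \S\ref{section:horizontal}, with $V^\pm=\{\xi\pm g\xi\}$.

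\begin{Lem}\label{Lem:VHS} We have $\la\fc\,\ell_V,\,\ell_V\ra=0$, and the elements of $\fc_\C$ of type $(0,\,1)$ preserve $\ell_V$.
\end{Lem}

\noindent{\it Proof.} For $U\in\fc_\C$, $\xi\in N^{0,\,1}$ and $\eta\in N_\C$, we have
$$\la U(\xi+g\xi),\,\eta\pm g\eta\ra=\pm g([U,\,\xi],\,\eta)-g(\xi,\,[U,\,\eta])+\tau(U,\,\xi,\,\eta).$$
Suppose that the sign is $+$ and $\eta$ has type $(0,\,1)$, or that the sign is $-$ and $\eta$ has type $(1,\,0)$. Then the first two terms add up to $-iT([U,\,\xi],\,\eta)+iT([U,\,\eta],\,\xi)=i\,dT(U,\,\xi,\,\eta)$. Moreover, $\tau=-i\,dT$ on every triple containing two vectors of type $(0,\,1)$. So the sum vanishes for all $U$ in the first case, and for $U$ of type $(0,\,1)$ in the second. If $U,\xi,\eta$ all have type $(0,\,1)$, each term vanishes by the integrability of $J$. \hfill$\Box$

\vspace{2ex}

For $a\in V$, put $\omega_a(k,\,k'):=\la a,\,[k,\,k']\ra$, the bracket being that of $\fd$. This defines a map $V\to\Lambda^2M^\star$ that is equivariant under $\fc$ and $H$. By (\ref{eqn:tau}),
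\begin{equation}\label{eqn:omega}\omega_{\xi\pm g\xi}(k,\,k')=g\big(\xi,\,\pm\{k,\,k'\}-\{Jk,\,Jk'\}\big).\end{equation}
So $\omega_a$ has type $(1,\,1)$ for $a\in V^-$ and type $(2,\,0)$ for $a\in\ell_V$.

\begin{Lem}\label{Lem:a0} There is a vector $a_0\in V^-$, fixed by $H$ and killed by $\fc$, such that $\omega_{a_0}$ is a positive definite $(1,\,1)$-form on $M$.
\end{Lem}

\noindent{\it Proof.} If $M=0$, take $a_0=0$. Otherwise, let $q=\dim_\C M$. The convex cone ${\cal C}:=\{a\in V^-\,\mid\,\omega_a>0\}$ is non-empty: by (\ref{eqn:Levi}), it contains $\xi-g\xi$ for $\xi=-\sum\{k_j,\,Jk_j\}$, where $(k_j)$ is a basis of $\fk$. Let $Q(a)$ be the Pfaffian of $\omega_a$. The cone ${\cal C}$ is a connected component of $V^-\cap\{Q\neq 0\}$, and $\log Q$ is concave on it. Hence $Q$ has a unique maximum $a_0$ on the part of ${\cal C}$ lying in the Euclidean unit ball. We have $|a_0|=1$, and $a_0$ is fixed by $H$.

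The polynomial $Q$ is semi-invariant under $\fc$. It is invariant under $\zeta$, because $\exp(t\zeta)$ changes $\omega_a$ by a rotation of $M$. For $U\in\fc$, it is therefore invariant under $\pi:=\pi(U)=-[\zeta,\,[\zeta,\,U]]$. Consequently, it is semi-invariant, hence invariant, under the skew operator $\kappa(U)$. By uniqueness, $\kappa(U)a_0=0$.

The $V^-$-component of $\exp(s\pi)a_0$ is $a_0+\frac{s^2}{2}\pi^2a_0+O(s^4)$, and the gradient of $\log Q|_{V^-}$ at $a_0$ is $qa_0$. By (\ref{eqn:Pf}),
$$Q(a_0)=Q(\exp(s\pi)a_0)\geq Q(a_0)\Big(1+\frac{qs^2}{2}\,|\pi a_0|^2+O(s^4)\Big).$$
Hence $\pi a_0=0$. \hfill$\Box$

\vspace{2ex}

Write $a_0=\xi_0+\vartheta$, with $\xi_0\in N$ and $\vartheta=-g\xi_0\in N^\star$. Then $\fc$ kills $\xi_0$, and (\ref{eqn:omega}) gives
\begin{equation}\label{eqn:vartheta}\vartheta([k,\,Jk])=\tfrac12\,\omega_{a_0}(k,\,Jk)>0,\qquad k\in\fk\setminus\fc.\end{equation}

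The metric $\omega_{a_0}$ defines a Hodge structure $\ell_M$ on $M\oplus M^\star$ by the same formula as $\ell_V$. Lemma \ref{Lem:VHS} holds for it too: in the proof, $\tau$ is absent and the first two terms cancel because $\omega_{a_0}$ is $\fc$-invariant. We set
$$W:=V\oplus M\oplus M^\star,\qquad \ell:=\ell_V\oplus\ell_M,\qquad L:=N^\star\oplus M^\star,$$
and let $\rho$ be the representation of $\fc$ on $W$. Then $\fa:=\rho(\fc)$ is {\bf horizontal}, $\rho(JU)\equiv J\rho(U)$, and $L=L^\perp$ is $\fa$-stable. Put
$$\fc_0:=\ker\rho\qquad\mbox{and}\qquad\fc_1:=\rho^{-1}(\fm).$$
Note that $\fc_1$ is $J$-stable and contains $\fh$.

Let $C$ be the real Zariski closure, in $\operatorname{Aut}(\fd)$, of the group generated by $H$ and $\exp(\ad\fc)$. It preserves $\la\cdot,\,\cdot\ra$, $\fg^\star$, $\fk$, $\fc$, $\fc_0$ and $a_0$. So it acts on $W$ and on $\fg=\fd/\fg^\star$. Let $C_0$ be the kernel of its action on $W$.

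\begin{Lem}\label{Lem:splitting} There is a complement $\widehat V$ of $M$ in $\fk^\perp/\fc$ that is fixed pointwise by every $\sigma\in C$ acting trivially on $V$.
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:vartheta}), the form $\vartheta([\cdot,\,\cdot])$ is non-degenerate on $M$. Since $\fc$ kills $\xi_0$, there is a unique lift $\hat\xi_0\in\fg/\fc$ of $\xi_0$ with $\vartheta([\hat\xi_0,\,\fk])=0$. Put $\hat a_0:=\hat\xi_0+\vartheta\in\fk^\perp/\fc$. The element $\sigma$ fixes $\xi_0$ and $\vartheta$, hence $\hat\xi_0$. So $\sigma\hat a_0-\hat a_0$ lies in $M$ and has zero image in $\fg/\fc$, which means that $\sigma$ fixes $\hat a_0$.

The pairing $(k,\,b)\mapsto\la\hat a_0,\,[k,\,b]\ra$ is well defined on $M\times(\fk^\perp/\fc)$, because $[\fc,\,\fk]\subset\fk$ and $\fc$ kills $a_0$. It restricts to $\omega_{a_0}$ on $M\times M$. Let $\widehat V$ be its right kernel. This is a $\sigma$-stable complement of $M$, and it is isomorphic to $V$. \hfill$\Box$

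\vspace{2ex}

Consequently, every derivation $x\in\operatorname{Lie}C_0$ maps $\fk^\perp$ into $\fc$. The map $b\mapsto\rho(xb)$ vanishes on $\fc$, and also on $N^\star$ since $xN^\star\subset\fg^\star\cap\fc=0$. It measures the mixed terms discussed in the Introduction. We now regard it as a map defined on $W$.

\begin{Lem}\label{Lem:cyclic} For $x\in\operatorname{Lie}C_0$, define $\varphi_x:W\to\fa$ by $\varphi_x(a+k+\alpha):=\rho(x\hat a)+\rho(xk)$, where $\hat a\in\widehat V$ lifts $a\in V$, $k\in M$ and $\alpha\in M^\star$. Then $x\mapsto\varphi_x$ is $\fc$-equivariant, and $\varphi_x=0$ if and only if $x\fg\subset\fc_0$. Moreover, $\varphi=\varphi_x$ satisfies
\begin{equation}\label{eqn:cyclic}\varphi(L)=0\qquad\mbox{and}\qquad\la\varphi(a)b,\,c\ra+\la\varphi(b)c,\,a\ra+\la\varphi(c)a,\,b\ra=0,\qquad a,b,c\in W.\end{equation}
\end{Lem}

\noindent{\it Proof.} The $3$-form $\la[a,\,b],\,c\ra$ on $\fd$ is killed by $x$. For $a,b,c\in\fk^\perp$, this says that the cyclic sum of $\la[xa,\,b],\,c\ra$ vanishes. This is the cyclic identity on $V$. Taking $a=k\in\fk$, it also shows that $xk$ acts trivially on $V$. By Lemma \ref{Lem:splitting}, $xk$ kills $\widehat V$.

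Since $x$ induces a derivation of $\fg$ with values in $\fc$, we have $[xv,\,w]\equiv[xw,\,v]$ modulo $\fc$ for $v,w\in\fg$. For $v,w\in\fk$, this is the cyclic identity on $M\oplus M^\star$. For $w\in\fk$ and $v$ the image of $\hat a$, it shows that $x\hat a$ acts trivially on $M$.

Thus $\varphi_x(V)$ acts only on $V$, and $\varphi_x(M)$ acts only on $M\oplus M^\star$. This gives the cyclic identity for mixed triples. It also shows that, for $a\in V$, the element $\varphi_x(a)$ is the $\mathfrak{so}(V)$-component of $\rho(xb)$ for {\it any} lift $b\in\fk^\perp$ of $a$. The equivariance and the vanishing on $N^\star$ follow. The criterion for $\varphi_x=0$ is clear. \hfill$\Box$

\section{A trace inequality}\label{section:Kempf}

From now on, the datum is pure. In the proof of Theorem \ref{The:descent}, purity is used only in the next statement.

\begin{Prop}\label{Prop:Kempf} Let $U\in\fc$ and $D:=J[JU,\,U]\in\fc$. Then $\tr_\fg\ad D=0$, and $\tr_E\ad D\geq 0$ for every subspace $E\subset\fg$ that is stable under $\fc$ and $H$.
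\end{Prop}

\noindent{\it Proof.} We start with two observations.

\vspace{1ex}

(a)\, An $H$-invariant real character $\chi$ of $\fg$ vanishing on $\fh$ is a closed invariant $1$-form. By purity, $\chi\circ J$ vanishes on $[\fg,\,\fg]$, so $\chi(D)=0$. This applies in particular to $\chi=\tr_\fg\ad$.

(b)\, If $E'\subset(\fg/\fc)^\star_\C$ is $\fc$-stable, then $\operatorname{Re}\tr_{E'}D\geq 0$. Indeed, $E'$ is an extension of a submodule of $M^\star_\C$ by a submodule of $N^\star_\C$, and Lemma \ref{Lem:psh} applies to both.

\vspace{1ex}

Let ${\bf G}\subset GL(\fg_\C)$ be the smallest algebraic group whose Lie algebra contains $\ad\fg$. It is connected and normalised by $H$. Let $\mathfrak u$ be the Lie algebra of its unipotent radical and let ${\bf R}$ be its reductive quotient. Filter $F:=\Lambda^{\dim E}\fg_\C$ by the subspaces $\mathfrak u^jF$. A generator of $\det E$ has a non-zero image $v$ in one of the graded pieces, which is an ${\bf R}$-module. The line $\C v$ is $H$-stable, and $\fc$ acts on it by the character $\tr_E\ad$.

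If $0\notin\overline{{\bf R}v}$, some homogeneous ${\bf R}$-invariant polynomial of positive degree is non-zero at $v$. Then this character is zero.

Suppose that $0\in\overline{{\bf R}v}$. Fix a rational norm on the cocharacters of ${\bf R}$ that is invariant under conjugation and under $H$. By Kempf's theorem [Kem78, \S 3], the optimal destabilising cocharacters of $v$ determine a parabolic subgroup ${\bf P}\subset{\bf R}$ and are all conjugate under ${\bf P}$. They depend only on $\C v$, and ${\bf P}$ contains the stabiliser of $\C v$. The norm turns them into a dominant rational character $\chi$ of ${\bf P}$. By [RR84, Proposition 1.12], there is a homogeneous polynomial of positive degree on the leading graded piece that is non-zero at the image of $v$ and transforms under ${\bf P}$ by a positive multiple of $\chi$. Hence $\tr_E\ad$ is a positive multiple of $d\chi$ on $\fc$.

Since $\chi$ is dominant, we can write
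$$\chi=\chi_0+\sum\nolimits_j m_j\chi_j,\qquad m_j\geq 0.$$
Here $\chi_0$ is a rational character of ${\bf R}$, the ${\bf P}_j$ are the maximal parabolic subgroups containing ${\bf P}$, and $\chi_j$ is the determinant of the action of ${\bf P}_j$ on $E_j:=(\operatorname{Lie}{\bf R}/\operatorname{Lie}{\bf P}_j)^\star$. The character $\chi_0$ is $H$-invariant, by the uniqueness in Kempf's theorem. Also, $\operatorname{Re}d\chi_0$ vanishes on $\fh$, by the compactness of $H$. So $\operatorname{Re}d\chi_0(D)=0$ by (a). The image of $\fg_\C$ in $\operatorname{Lie}{\bf R}$ contains the derived algebra, and $\fc$ maps into $\operatorname{Lie}{\bf P}_j$. So $E_j$ embeds in $(\fg/\fc)^\star_\C$ as a $\fc$-submodule, and $\operatorname{Re}d\chi_j(D)\geq 0$ by (b). \hfill$\Box$

\vspace{2ex}

For $x\in\fc_0$, we write $\varphi_x$ for $\varphi_{\ad x}$. We have three $\fa$-submodules of $\operatorname{Hom}(W,\,\fa)$:
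$$\cJ^{\rm rad}:=\{\varphi_x\,\mid\,x\in\fc_0\cap\rad\fg\}\ \subset\ \cJ^{\rm in}:=\{\varphi_x\,\mid\,x\in\fc_0\}\ \subset\ \cJ:=\{\varphi_x\,\mid\,x\in\operatorname{Lie}C_0\}.$$
Since $\operatorname{Lie}C_0$ maps $\fc$ into $\fc_0$, we have $\fa\cdot\cJ\subset\cJ^{\rm in}$, and $\varphi_x=0$ for $x\in[\fc_0,\,\fc_0]$.

\begin{Cor}\label{Cor:trace} Every idempotent $(e,\,A)$ of $\fa$ satisfies $\tr_LA\geq\tr_\fa\ad A+\tr_{\cJ^{\rm in}}A$.
\end{Cor}

\noindent{\it Proof.} Let $U\in\fc$ lift $e$. Then $\rho(JU)=A+m$ with $m\in\fm$, and $\rho(D)\equiv A+J[m,\,e]\equiv A+[m,\,A]$ modulo $\fm$. Commutators and elements of $\fm$ have zero trace on $L$, on $\fa$ and on $\cJ^{\rm in}$. So $D$ and $A$ have the same traces on these spaces. Let $E:=\{x\in\fc_0\,\mid\,[x,\,\fg]\subset\fc_0\}$, which is stable under $\fc$ and $H$. The filtration $\fg\supset\fc\supset\fc_0\supset E$ gives
$$\tr_\fg\ad D=-\tr_LA+\tr_\fa\ad A+\tr_{\cJ^{\rm in}}A+\tr_E\ad D.$$
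We conclude by Proposition \ref{Prop:Kempf}. \hfill$\Box$

\section{Vanishing of the mixed terms}\label{section:jets}

\begin{Prop}\label{Prop:jets} We have $\cJ=0$.
\end{Prop}

\noindent{\it Proof.} Whenever an idempotent has been chosen, $\cJ$ is graded, and an element $\varphi$ of weight $\mu$ maps $W_j$ to $\fa_{j+\mu}$. We call its restriction $W_{1-\mu}\to\fa_1$ the {\it top part} of $\varphi$. Since $W_1\subset L$, the top part can be non-zero only for $\mu\in\{\frac12,\,1,\,\frac32,\,2\}$. Also, (\ref{eqn:cyclic}) and $\la\fa\ell^\flat,\,\ell^\flat\ra=0$ give
\begin{equation}\label{eqn:sym}\varphi(a)b=\varphi(b)a,\qquad a,b\in\ell^\flat,\ \varphi\in\cJ_\C.\end{equation}
In particular, for $a\in\ell'$ and $v\in W_{-1}$, we get from $ea=0$ that
\begin{equation}\label{eqn:orth}\la\varphi(a)v,\,ev\ra=\la\varphi(v)a,\,ev\ra=-\la[e,\,\varphi(v)]\,a,\,v\ra=0.\end{equation}

\vspace{1ex}

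$\bullet$ {\it Step 1: $\cJ^{\rm rad}=0$.} Suppose not. The values of the elements of $\cJ^{\rm rad}$ span a non-zero ideal $\fj$ of $\fa$. It lies in $\rho(\fc\cap[\fg,\,\rad\fg])$. The elements of $[\fg,\,\rad\fg]$ are $\ad$-nilpotent, so $\fj$ acts nilpotently on $N$ and $M$, hence on $W$. Let $\fz\subset\fj$ be a minimal ideal of $\fa$. By Engel's theorem, $[\fj,\,\fz]=0$. Take the idempotent $e\in\fz$ of Lemma \ref{Lem:ideal}.

If $\tr_{\cJ^{\rm in}}A$ were zero, then $\cJ^{\rm in}$ would be $\sll$-stable by Lemma \ref{Lem:sl2}(i), and so would the span of its values. This is impossible, since this span contains $e$ and $\fa_{-1}=0$. Corollary \ref{Cor:trace} and Lemmas \ref{Lem:sl2}(iv) and \ref{Lem:ideal}(i) therefore give the {\it strict} inequality
\begin{equation}\label{eqn:strict}r>\dim_\C\fp_{>0}.\end{equation}

For a subspace $\fq\subset\fp_{>0}\subset\operatorname{Hom}(\ell^\flat,\,W_\C/\ell^\flat)$, put
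$$\delta(\fq):=\dim\fq-\operatorname{codim}_{\ell^\flat}\bigcap_{y\in\fq}\ker y.$$
Then $\delta(\fq+\fq')+\delta(\fq\cap\fq')\geq\delta(\fq)+\delta(\fq')$. So there is a largest subspace $\fq$ maximising $\delta$, and it is $\fb^\flat$-stable by uniqueness. If $\fq\neq 0$, it contains $e$ by Lemma \ref{Lem:ideal}(iv), and (\ref{eqn:strict}) gives $\delta(\fq)<0=\delta(0)$, a contradiction. Hence $\delta$ is negative on every non-zero subspace. If a linear map $\psi:\ell^\flat\to\fp_{>0}$ satisfies $\psi(a)b=\psi(b)a$, then every element of $\operatorname{Im}\psi$ kills $\ker\psi$, so $\delta(\operatorname{Im}\psi)\geq 0$ and $\psi=0$. In view of (\ref{eqn:sym}), this proves that
\begin{equation}\label{eqn:count}\varphi(\ell^\flat)\subset(\fa_{>0})_\C\quad\Longrightarrow\quad\varphi(\ell^\flat)\subset\fb^\flat.\end{equation}

Now let $\varphi\in\cJ^{\rm rad}$ have weight $\mu$. We show that its top part vanishes.

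If $\mu\geq\frac32$, then (\ref{eqn:count}) applies. By Lemma \ref{Lem:sl2}(iii), the top part vanishes on $W_{-1}$ if $\mu=2$, and on $P$ if $\mu=\frac32$. Being real, it is zero.

If $\mu=\frac12$ or $\mu=1$, we apply the previous case to $e\cdot\varphi$. This gives $\varphi(ew)=[e,\,\varphi(w)]$ for $w\in W_{-\mu}$, and the right-hand side is zero because $[\fz,\,\fj]=0$. This settles $\mu=\frac12$, since $W_{1/2}=eW_{-1/2}$.

For $\mu=1$, we have just seen that $\varphi(eW_{-1})=0$. We claim that also $\varphi(\ell')=0$. If $W_{-1}=0$, this follows from (\ref{eqn:count}). Otherwise, consider the span of all the spaces $\varphi(\ell')$, for $\varphi\in\cJ^{\rm rad}$ of weight $1$. It is an $\fa^\natural$-stable subspace of $\fz_\C$, and it does not contain $e$ by (\ref{eqn:orth}). So it is zero by Lemma \ref{Lem:ideal}(iii). Thus $\varphi$ vanishes on a maximal positive definite subspace of $W_0$. It also vanishes on the maximal isotropic subspace $L_0$, which is a complement of it. So $\varphi(W_0)=0$.

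All the top parts vanish, so $\fj\cap\fa_1=0$. This contradicts $e\in\fj$.

\vspace{1ex}

$\bullet$ {\it Step 2: for every idempotent of $\fa$, the non-zero weights of $\cJ$ are weights of $W$.} Put $\mathfrak x:=[\fc,\,\rad\fc_0]$. Since $\varphi_x=0$ for $x\in[\fc_0,\,\fc_0]$, the module $\cJ^{\rm in}$ is the image of $\rad\fc_0$. A non-zero weight of $\cJ$ therefore occurs in $\fa\cdot(\fa\cdot\cJ)\subset\{\varphi_x\,\mid\,x\in\mathfrak x\}$. By Step 1, the latter module is a quotient of the image $\bar{\mathfrak x}$ of $\mathfrak x$ in $\fl:=\fg/\rad\fg$.

The ideal $\mathfrak x\subset[\fc,\,\rad\fc]$ acts by zero on every irreducible $\fc$-module. Hence $\bar{\mathfrak x}$ is orthogonal to the image $\bar\fc$ of $\fc$ for the Killing form of $\fl$. So $\bar{\mathfrak x}$ embeds as a $\fc$-module in $(\fl/\bar\fc)^\star\subset(\fg/\fc)^\star$. The real parts of the eigenvalues of a lift of $A$ on $(\fg/\fc)^\star$ are the weights of $L$. This proves the claim.

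\vspace{1ex}

$\bullet$ {\it Step 3: $\varphi(\ell)\subset\fb$ for every $\varphi\in\cJ_\C$.} Let $\fq\subset\fa_\C/\fb$ be spanned by the images of the spaces $\varphi(\ell)$. It is $\fb$-stable. Suppose that $\fq\neq 0$. By Lemma \ref{Lem:solvable}, there are solvable horizontal subalgebras $\ft\subset\fa$ whose image in $\fa_\C/\fb$ contains $\fq$. Choose one of minimal dimension. By (\ref{eqn:lambda}), $[\ft,\,\ft]\neq 0$. This ideal consists of nilpotent endomorphisms, so Lemma \ref{Lem:ideal}, applied to $\ft$, provides an idempotent $e$ with $\ft_1=\R e$.

Since $\cJ_\C$ is stable under $\exp(-ie)$, the space $\fq^\flat:=\exp(-i\ad e)\,\fq$ is spanned by the images of the spaces $\varphi(\ell^\flat)$ in $\fp$. It lies in the image of $\ft_\C$. If it had pure weight $0$, then by Lemma \ref{Lem:ideal}(ii) we could replace $\ft$ by the smaller algebra $\ft'$. So $\fq^\flat_1=\C e$ by Lemma \ref{Lem:ideal}(iv). Using Lemma \ref{Lem:sl2}(iii), we find homogeneous elements $\varphi\in\cJ_\C$ and $a\in\ell^\flat$ with $\varphi(a)=e$. The weight of $a$ is $\leq 0$, so that of $\varphi$ is $\geq 1$. By Step 2, it equals $1$ and $W_{-1}\neq 0$. Then $a\in\ell'$, and (\ref{eqn:orth}) gives $\la ev,\,ev\ra=0$ for every $v\in W_{-1}$. This contradicts Lemma \ref{Lem:sl2}(ii).

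\vspace{1ex}

$\bullet$ {\it Step 4: conclusion.} Let $\fj$ now be the ideal of $\fa$ spanned by the values of all the elements of $\cJ$. Suppose that $\fj\not\subset\fm$. By Lemma \ref{Lem:solvable}, $\fj\cap\fs\not\subset\fm$, so $[\fs,\,\fj\cap\fs]\neq 0$ by (\ref{eqn:lambda}). Lemma \ref{Lem:ideal}, applied to $\fs$, gives an idempotent $e\in\fj$ with $\fs_1=\R e$. Since $\fs_\C$ maps onto $\fp$, Lemma \ref{Lem:sl2}(iii) shows that $\fa_1=\R e$. As $e\in\fj$, some $\varphi\in\cJ$ of weight $\mu$ has a non-zero top part. Write this top part as $\la\nu,\,\cdot\ra\,e$, with $0\neq\nu\in W_{\mu-1}$. Since $\varphi(L)=0$, we have $\nu\in L$. By Step 2, $\mu=1$ or $\mu=\frac12$.

Suppose that $\mu=1$. By Step 2, there is $v\neq 0$ in $W_{-1}$. For $b\in W^{\rm inv}$, (\ref{eqn:cyclic}) gives
$$\la\varphi(v)ev,\,b\ra+\la\varphi(ev)b,\,v\ra+\la\nu,\,b\ra\,\la ev,\,ev\ra=0.$$
The first term vanishes because $[\varphi(v),\,e]\in\R e$, so that $\varphi(v)ev\in eW_{-1}$. The second vanishes because $eb=0$. Hence $\nu$ is orthogonal to $W^{\rm inv}$, so it lies in the definite subspace $eW_{-1}$. This is impossible for a non-zero element of $L$.

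Suppose that $\mu=\frac12$. Put $y:=\varphi(I\nu)\in\fa_0$ and $s:=\la eI\nu,\,\nu\ra\neq 0$. Write $\nu=p+\bar p$ with $p\in P$. Since $\varphi(\nu)=0$, we have $y=2i\varphi(p)$, which lies in $\fb^\flat$ by Step 3. So $y$ commutes with $I$. Applying (\ref{eqn:cyclic}) to $I\nu$, $\nu$ and an arbitrary element of $W_{1/2}$, we get $y\nu=-s\nu$. Hence also $yI\nu=-sI\nu$. On the other hand, $e\cdot\varphi=0$ by Step 2, so $[e,\,y]=\varphi(eI\nu)=se$. Therefore
$$s^2=\la[e,\,y]I\nu,\,\nu\ra=\la eyI\nu,\,\nu\ra+\la eI\nu,\,y\nu\ra=-2s^2,$$
a contradiction.

Thus $\fj\subset\fm$. The algebra $\fm$ acts faithfully, by skew endomorphisms, on $W/L\simeq W^+\simeq W^-$. By (\ref{eqn:cyclic}), $\varphi(a)b\equiv\varphi(b)a$ modulo $L$ for all $a,b\in W$. So $\varphi=0$ by (\ref{eqn:so}). \hfill$\Box$

\vspace{3ex}

\noindent{\it Proof of Theorem \ref{The:descent}.} Let $C_1\subset C$ be the stabiliser of $\ell$. It contains $H$ and $\exp(\ad\fc_1)$, and $C_1/C_0$ is compact. By Proposition \ref{Prop:jets}, the real algebraic group $C_0$ acts on $\fg/\fc_0$ through a finite group. So $C_1$ acts on $\fg/\fc_0$ through a compact group. By averaging, the $C_1$-invariant form $\lambda\circ\rho$ on $\fc/\fc_0$ extends to a $C_1$-invariant $\Lambda\in\fg^\star$. The $1$-form $\vartheta$ is $C_1$-invariant too, since $C_1$ preserves $g$ and $\xi_0$.

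Hence $d\Lambda$ and $d\vartheta$ are closed invariant $2$-forms whose kernels contain $\fc_1$. As $\fc_1$ is $J$-stable, the kernels of their $(1,\,1)$-parts contain $\fc_1$ as well. By (\ref{eqn:lambda}), $d\Lambda(U,\,JU)>0$ for $U\in\fc\setminus\fc_1$. By (\ref{eqn:vartheta}), the restriction of $-(d\vartheta)^{1,\,1}$ to $\fk$ is semi-positive with kernel $\fc$. So, for $\delta>0$ small, $(\delta\,d\Lambda-d\vartheta)^{1,\,1}$ is positive definite on $\fk/\fc_1$. Then, for $\varepsilon>0$ small,
$$T+\varepsilon\,(\delta\,d\Lambda-d\vartheta)^{1,\,1}$$
is semi-positive with kernel $\fc_1$. Its rank exceeds that of $T$ unless $\fk=\fc_1$. In that case, $\fk$ is a subalgebra preserving $\ell_V$, hence preserving $g$ and $J$ on $N$, so $T$ descends. \hfill$\Box$

\section{Existence of balanced metrics}\label{section:proofs}

\begin{Lem}\label{Lem:det} Suppose that a homogeneous datum has an invariant pluriclosed metric $T$ and no non-zero semi-positive Aeppli-trivial form. Then every invariant pluriclosed form $T_0\geq 0$ differs from a closed invariant form $\alpha\geq 0$ by an Aeppli-trivial form.
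\end{Lem}

\noindent{\it Proof.} The semi-positive forms $T_0+\varepsilon T+(d\theta)^{1,\,1}$ with $0\leq\varepsilon\leq 1$ make up a compact set. Indeed, an unbounded sequence of them would give, after rescaling, a non-zero semi-positive Aeppli-trivial limit. For $\varepsilon>0$, let $\omega_\varepsilon$ maximise the determinant among those with the given $\varepsilon$. It is a pluriclosed metric, and $\tr_{\omega_\varepsilon}(d\theta)^{1,\,1}=0$ for every invariant real $1$-form $\theta$, hence for every complex one.

The torsion $(1,\,0)$-form $\eta$ of any pluriclosed metric satisfies the pointwise identity $\sum g^{i\bar j}\partial_{\bar j}\eta_i=\frac12|{\rm Tor}|^2$, where ${\rm Tor}$ is the torsion of the Chern connection (see [CZ26a, Lemma 1]). For $\omega_\varepsilon$, the form $\eta$ is invariant, so the left-hand side is zero. Hence $d\omega_\varepsilon=0$. Let $\alpha$ be a limit point of $\omega_\varepsilon$ as $\varepsilon\to 0$. \hfill$\Box$

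\begin{The}\label{The:algebraic} For a pure homogeneous datum, exactly one of the following holds.

(i)\, There is a non-zero semi-positive Aeppli-trivial form that is {\bf $d$-closed}.

(ii)\, There is no non-zero semi-positive Aeppli-trivial form, and every invariant pluriclosed form $T_0\geq 0$ differs from a closed invariant form $\alpha\geq 0$ by an Aeppli-trivial form.
\end{The}

\noindent{\it Proof.} Let ${\cal S}$ be either the cone of all invariant semi-positive pluriclosed forms, or the subcone of those that are $(1,\,1)$-parts of closed invariant $2$-forms. Let $T\in{\cal S}$ have maximal rank, with kernel $\fk$. For every $T_0\in{\cal S}$, the form $T+T_0$ also has kernel $\fk$. By Theorem \ref{The:descent}, both $T$ and $T+T_0$ descend. So all the elements of ${\cal S}$ are invariant forms on a pure quotient datum $Y$, on which $T$ is a pluriclosed metric.

Suppose first that there is a non-zero form $T_0=(d\theta)^{1,\,1}\geq 0$. We prove (i) by induction on $m=\dim_\C\fg/\fh$, using the second choice of ${\cal S}$.

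\vspace{1ex}

$\bullet$ {\it Case $\fk\neq\fh$.} If $Y$ has a non-zero semi-positive Aeppli-trivial form, then (i) holds on $Y$ by induction, and we pull back. Otherwise, Lemma \ref{Lem:det} applies to $T_0$ on $Y$. The resulting closed form $\alpha\geq 0$ is non-zero, since $T_0$ is not Aeppli-trivial on $Y$. It is Aeppli-trivial on the original datum, since $T_0$ is.

\vspace{1ex}

$\bullet$ {\it Case $\fk=\fh$.} Then $T=\Omega^{1,\,1}>0$ for a closed invariant form $\Omega$. Put $\Omega_s:=\Omega+s\,d\theta$ for $s\geq 0$. The character $\chi:=\tr_\fg\ad$ is a closed invariant $1$-form, and $d\eta=-\chi\wedge\eta$ for every invariant form $\eta$ of degree $2m-1$.

If $\chi=0$, then $\Omega_s^m=\Omega^m$ for all $s$. But (\ref{eqn:Pf}) gives $\Omega_s^m\geq(T+sT_0)^m$, which is unbounded. So $\chi\neq 0$. By purity, $\beta:=\chi\wedge(\chi\circ J)$ is closed. Since $\chi\wedge\beta=0$, the same formula shows that $\beta\wedge\Omega_s^{m-1}$ is independent of $s$. By (\ref{eqn:Pf}), $T_0$ vanishes on the complex hyperplane $\ker\chi\cap\ker(\chi\circ J)$. Hence $T_0$ is a multiple of $\beta$, so it is closed.

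\vspace{1ex}

Finally, suppose that there is no non-zero semi-positive Aeppli-trivial form. Take the first choice of ${\cal S}$. Then $Y$ has no such form either, and Lemma \ref{Lem:det} applied to $Y$ gives (ii). \hfill$\Box$

\vspace{3ex}

We return to $X=\Gamma\backslash G/H$. Its invariant forms are those of the datum $(\fg,\,\fh,\,\operatorname{Ad}H,\,J)$. We will use two remarks.

First, an invariant form of the shape $i\partial\bar\partial f$ is zero. Indeed, its trace with respect to an invariant metric is constant, so the real and imaginary parts of $f$ are constant by the maximum principle.

Second, integration over $X$ is a perfect pairing between invariant forms of complementary degrees. By Stokes, in the space of real invariant $(n-1,\,n-1)$-forms, the annihilator of the Aeppli-trivial $(1,\,1)$-forms is the space $Z$ of closed forms. Likewise, the annihilator of the closed $(1,\,1)$-forms is $B:=\{(d\eta)^{n-1,\,n-1}\,\mid\,\eta\mbox{ invariant}\}$.

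\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:criterion}.} The closed $(1,\,0)$-forms and their conjugates always span a subspace of dimension $2h^{1,\,0}_{BC}$ of $H^1_{DR}(X,\,\C)$. So the hypothesis says that every closed real $1$-form is $a=\operatorname{Re}\sigma+df$, with $\sigma$ closed of type $(1,\,0)$. Then $d(a\circ J)$ is a multiple of $i\partial\bar\partial f$. If $a$ is invariant, this form is zero by the first remark. Thus the datum is pure.

The implications (A)$\Rightarrow$(B)$\Rightarrow$(C) are trivial.

(C)$\Rightarrow$(D). If $\partial\omega^{n-1}=\partial\bar\partial u$, then $\Theta:=\omega^{n-1}-\bar\partial u-\partial\bar u$ is closed. If $T=(d\theta)^{1,\,1}\geq 0$ is closed, then $\int_XT\wedge\omega^{n-1}=\int_XT\wedge\Theta=\int_Xd\theta\wedge\Theta=0$. So $T=0$.

(D)$\Rightarrow$(A). We are in case (ii) of Theorem \ref{The:algebraic}. If $Z$ contained no positive definite form, a separating hyperplane would give a non-zero invariant $T\geq 0$ annihilating $Z$. This form would be Aeppli-trivial, which is excluded. So $Z$ contains a positive definite form, and its $(n-1)$-st root [Mic82] is an invariant balanced metric.

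The last assertion of the theorem is the rest of case (ii). \hfill$\Box$

\vspace{3ex}

\noindent{\it Proof of Corollary \ref{Cor:applications} and Theorem \ref{The:main}.} (i)\, Let $a$ be a closed real $1$-form. The form $\partial a^{0,\,1}$ is closed and has zero Aeppli class, so it equals $\partial\bar\partial f$ for some $f$. Then $\bar\sigma:=a^{0,\,1}-\bar\partial f$ is closed. Hence $a-\sigma-\bar\sigma=\bar\partial f+\partial\bar f$ is closed, which forces $\operatorname{Im}f$ to be constant. So $a-\sigma-\bar\sigma$ is exact, and $b_1=2h^{1,\,0}_{BC}$. Moreover, every closed Aeppli-trivial invariant form is $\partial\bar\partial$-exact, hence zero. So (D) holds and $X$ is balanced. In particular, this proves Theorem \ref{The:main}.

The vanishing just noted also means that $Z+B$ is the whole space of real invariant $(n-1,\,n-1)$-forms. Given an invariant metric $\omega$, choose $\Theta\in Z$ with $\omega^{n-1}-\Theta\in B$. Suppose that $\Theta+(Z\cap B)$ contains no positive definite form. By separation, there is a non-zero invariant $T\geq 0$ that annihilates $Z\cap B$ and satisfies $\int_XT\wedge\Theta\leq 0$. It is the sum of a closed form and an Aeppli-trivial form, so it is pluriclosed. By Theorem \ref{The:criterion}, $T=\alpha+(d\theta)^{1,\,1}$ with $\alpha\geq 0$ closed. We have $\alpha\neq 0$ because $X$ is balanced. Therefore
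$$\int_XT\wedge\Theta=\int_X\alpha\wedge\Theta=\int_X\alpha\wedge\omega^{n-1}>0,$$
a contradiction.

\vspace{1ex}

(ii)\, On a page-$r$-$\partial\bar\partial$-manifold, every De Rham class is represented by a sum of closed forms of pure type. So $b_1=2h^{1,\,0}_{BC}$. By [PSU20, Theorem 4.1], the map $E^{1,\,1}_{r+1,\,BC}(X)\to E^{1,\,1}_{r+1,\,A}(X)$ is injective. Hence a closed form $T=(d\theta)^{1,\,1}$ is $E_{r+1}\overline{E}_{r+1}$-exact, and so it is $d$-exact by [PSU20, Lemma 3.2]. If $\omega$ is an sG metric, then $\omega^{n-1}$ is the $(n-1,\,n-1)$-part of a closed form, so $\int_XT\wedge\omega^{n-1}=0$. Thus (D) holds and $X$ is balanced. The converse is trivial.

\vspace{1ex}

(iii)\, The equality holds on every compact K\"ahler manifold. Conversely, it means that every $\partial\bar\partial$-closed $(0,\,1)$-form is the sum of a closed form and a $\bar\partial$-exact one. Let $u,v$ be $(0,\,1)$-forms such that $\partial u+\bar\partial\bar v$ is closed. Then $\partial\bar\partial u=\partial\bar\partial v=0$ for bidegree reasons, so $\partial u+\bar\partial\bar v$ is $\partial\bar\partial$-exact. Hence $X$ is balanced by (i). A compact manifold that is both balanced and SKT is K\"ahler by [CZ26a, Theorem 1] or [CM26, Theorem A]. \hfill$\Box$

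\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent[AG86]\, E. Abbena, A. Grassi --- {\it Hermitian Left Invariant Metrics on Complex Lie Groups and Cosymplectic Hermitian Manifolds} --- Boll. Un. Mat. Ital. A (6) {\bf 5} (1986), 371-379.

\vspace{1ex}

\noindent[CC26]\, K. Cao, S. Chen --- {\it The Streets-Tian Conjecture on Compact Homogeneous Quotients} --- arXiv:2610.25229.

\vspace{1ex}

\noindent[CM26]\, D. Conti, L. Marigliano --- {\it Pluriclosed and Balanced Metrics on Compact Complex Manifolds} --- arXiv:2612.39756.

\vspace{1ex}

\noindent[CRS16]\, I. Chiose, R. R\u{a}sdeaconu, I. \c{S}uvaina --- {\it Balanced Manifolds and SKT Metrics} --- arXiv:1608.08721.

\vspace{1ex}

\noindent[CZ26a]\, S. Chen, F. Zheng --- {\it Fino-Vezzoni Conjecture in Arbitrary Dimension} --- arXiv:2612.25977.

\vspace{1ex}

\noindent[CZ26b]\, S. Chen, F. Zheng --- {\it The Verification of the Streets-Tian Conjecture} --- arXiv:2612.28035.

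\vspace{1ex}

\noindent[GP23]\, F. Giusti, F. Podest\`a --- {\it Real Semisimple Lie Groups and Balanced Metrics} --- Rev. Mat. Iberoam. {\bf 39} (2023), 711-729.

\vspace{1ex}

\noindent[GPV67]\, S. Gindikin, I. Piatetski-Shapiro, E. Vinberg --- {\it Homogeneous K\"ahler Manifolds} --- in: Geometry of Homogeneous Bounded Domains (C.I.M.E., Urbino, 1967), Cremonese, Rome, 1968.

\vspace{1ex}

\noindent[GS69]\, Ph. Griffiths, W. Schmid --- {\it Locally Homogeneous Complex Manifolds} --- Acta Math. {\bf 123} (1969), 253-302.

\vspace{1ex}

\noindent[Gua14]\, M. Gualtieri --- {\it Generalized K\"ahler Geometry} --- Comm. Math. Phys. {\bf 331} (2014), 297-331.

\vspace{1ex}

\noindent[Kem78]\, G. Kempf --- {\it Instability in Invariant Theory} --- Ann. of Math. {\bf 108} (1978), 299-316.

\vspace{1ex}

\noindent[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

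\vspace{1ex}

\noindent[Nak85]\, K. Nakajima --- {\it Homogeneous Hyperbolic Manifolds and Homogeneous Siegel Domains} --- J. Math. Kyoto Univ. {\bf 25} (1985), 269-291.

\vspace{1ex}

\noindent[Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015); arXiv:1310.3685.

\vspace{1ex}

\noindent[PSU20]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott-Chern and Aeppli Cohomologies and Applications} --- arXiv preprint, July 2020; J. Reine Angew. Math. {\bf 777} (2021).

\vspace{1ex}

\noindent[PU18]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018); arXiv:1407.5070.

\vspace{1ex}

\noindent[RR84]\, S. Ramanan, A. Ramanathan --- {\it Some Remarks on the Instability Flag} --- T\^ohoku Math. J. {\bf 36} (1984), 269-291.

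\vspace{1ex}

\noindent[RT26]\, G. Ren, K. Tang --- {\it A K\"ahler Criterion for Compact Pluriclosed Threefolds} --- arXiv:2612.20003.

\vspace{1ex}

\noindent[Sch73]\, W. Schmid --- {\it Variation of Hodge Structure: The Singularities of the Period Mapping} --- Invent. Math. {\bf 22} (1973), 211-319.

\end{document}
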